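\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\vphi}{\varphi}
\newcommand{\foral}{\text{ for all }}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Hyperrigidity and Katsura's ideal]{On hyperrigidity and Katsura's ideal: a short proof}
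\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dessi, Kakariadis and Paraskevas on hyperrigidity for non-degenerate C*-correspondences, which completes work of Katsoulis and Ramsey, and of Kim.
It says that the tensor algebra is hyperrigid exactly when Katsura's ideal acts non-degenerately, and that this can be tested in Hilbert space representations.
We argue directly from Arveson's definition by sequences of completely positive maps.
Sufficiency follows from the Schwarz inequality, and necessity from conjugation by one isometry and the Hahn-Banach Theorem.
The proof uses no maximal dilations, C*-envelopes, unitisations or frames.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperrigidity and C*-correspondences}

Arveson \cite{Arv11} calls a generating set of a C*-algebra hyperrigid when it satisfies a Korovkin theorem: in every faithful non-degenerate representation, unital completely positive maps that converge to the identity on the generators do so on the whole C*-algebra.
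This is usually verified indirectly.
One shows that all $*$-representations are maximal, or have the unique extension property, and then appeals to \cite[Theorem 2.1]{Arv11} or to the non-unital theory of Salomon \cite{Sal19}.

Let $X$ be a non-degenerate C*-correspondence over $A$, with left action $\vphi_X$ and Katsura ideal $J_X$.
Katsoulis and Ramsey proved that the tensor algebra $\T_X^+$ is hyperrigid in the Cuntz-Pimsner algebra $\O_X$ if
\begin{equation}\label{eq:suff}
[\vphi_X(J_X)X] = X,
\end{equation}
see \cite{KR21}, and only if
\begin{equation}\label{eq:nec}
[\vphi_X(J_X)X] \otimes_\sigma H = X \otimes_\sigma H
\end{equation}
for all non-degenerate representations $(H,\sigma)$ of $A$, see \cite{KR20}.
Kim \cite{Kim21} proved that \eqref{eq:suff} characterises hyperrigidity of the selfadjoint operator space $\fS(A,X)$ spanned by $A$, $X$ and $X^*$.
Bilich \cite{Bil24} later derived Kim's result from a description of all maximal representations.
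Dessi, Kakariadis and Paraskevas \cite[Theorem 4.4]{DKP25} joined these results in a list of nine equivalent conditions.
The list includes both \eqref{eq:suff} and \eqref{eq:nec}, which answered a question from \cite{KR20}.

\subsection{The characterisation revisited}

Our purpose is to prove all nine equivalences by elementary means; they are stated in Theorem \ref{T:main}.
Three implications need an argument.

\smallskip

\noindent
\emph{From \eqref{eq:suff} to hyperrigidity.}
We show that the set on which the maps converge to the identity is stable under left multiplication by the generators.
For $A$ and $X^*$ this is the Schwarz inequality.
For $X$ it then follows because, inside $\O_X$, an element of $J_X$ lies both in $[XX^*]$ and in $A$.

\smallskip

\noindent
\emph{From hyperrigidity to non-degeneracy in representations.}
Following Kim, we twist a representation by the unilateral shift $S$ on the subspace annihilated by $J_X$.
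We then observe that $I \otimes S$ commutes with the twisted tensor algebra, so conjugation by it can be inserted in the definition of hyperrigidity.

\smallskip

\noindent
\emph{From non-degeneracy in representations to \eqref{eq:suff}.}
This is the Hahn-Banach Theorem.

\smallskip

For comparison, the proof in \cite{DKP25} begins by relating hyperrigidity to maximality for non-unital generating sets.
It goes on to use Kasparov's Stabilisation Theorem, the existence of maximal dilations \cite{DM05}, and the identification of $\O_X$ with the C*-envelope of $\T_X^+$ \cite{KK06}.
The sufficiency proofs in \cite{KR21, Kim21} rest on frames for countably generated submodules, and the necessity proof in \cite{Kim21} passes to an ultrapower.
The proof in \cite{Bil24} classifies dilations over the second dual W*-correspondence.
Moreover, \cite{Bil24, KR20, KR21, Kim21} take maximality or the unique extension property as the definition, so the results of Arveson and Salomon must be added to reach the statement about sequences.
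None of these steps is needed below.
Besides the definition of $\O_X$, all we use about it is that it contains a faithful copy of $A$.

Several ideas are borrowed.
The use of the Schwarz inequality for multiplicative domains goes back to Choi \cite{Cho74}, and for Korovkin theorems to Priestley \cite{Pri76} and Robertson \cite{Rob77}.
Multiplicative domains are also the starting point in \cite{KR21, Kim21}.
Relation \eqref{eq:orth} below is an asymptotic version of an orthogonality relation for dilations found in the proofs of \cite[Lemma 4.2]{Bil24} and \cite[Proposition 4.8]{DKP25}.
The twisted representation is from the proof of \cite[Theorem 3.5]{Kim21}, where it is compared with a second twist by the bilateral shift; the case $J_X = \{0\}$ is in \cite[Section 3]{KR21}.
The Hahn-Banach step is a standard separation argument, close to \cite[Theorem 3.1]{KL12} and \cite[Proposition 2.8]{DKP25}.
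We do not rely on any of these results.
Our contribution is the direct argument of Proposition \ref{P:korovkin}, and the short passage from Kim's representation to all the remaining conditions.

\subsection{Contents}

Section \ref{S:pre} lists the textbook facts that we use.
Section \ref{S:hyp} gives one sufficient and one necessary condition for hyperrigidity of a generating set.
Section \ref{S:cor} applies them to C*-correspondences.

\section{Preliminaries}\label{S:pre}

\subsection{C*-algebras}

Square brackets denote closed linear span, and $YZ$ denotes the set of products $yz$ with $y \in Y$ and $z \in Z$.
All limits are in norm.

A bounded functional $f$ on a C*-algebra is a linear combination of states.
Summing their GNS representations, we can write
\begin{equation}\label{eq:gns}
f(c) = \sca{\Phi(c)h, h'}
\end{equation}
for a non-degenerate $*$-representation $\Phi$ and vectors $h, h'$.

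The Hewitt-Cohen Factorisation Theorem \cite[Theorem 32.22]{HR70} gives $JY = [JY]$ for every left Banach module $Y$ over a C*-algebra $J$.
We need it only for item (ix) of Theorem \ref{T:main}.

\subsection{Completely positive maps}

We abbreviate unital completely positive to ucp, and completely contractive completely positive to ccp.
A ccp map $\phi$ from a C*-algebra to $\B(H)$ satisfies the Schwarz inequality in the form
\begin{equation}\label{eq:schwarz}
\|\phi(bc) - \phi(b)\phi(c)\| \leq \|\phi(bb^*) - \phi(b)\phi(b)^*\|^{1/2} \, \|c\|.
\end{equation}
Indeed, Stinespring's Theorem \cite[Section 1.5]{BO08} gives $\phi = V^*\rho(\cdot)V$ for a $*$-representation $\rho$ and a contraction $V$.
Put $D = (I - VV^*)^{1/2}$ and $R = V^*\rho(b)D$.
Then $\phi(bc) - \phi(b)\phi(c) = RD\rho(c)V$ and $\phi(bb^*) - \phi(b)\phi(b)^* = RR^*$.

\section{Hyperrigidity}\label{S:hyp}

A generating set $\G \subseteq \ca(\G)$ is \emph{ucp hyperrigid} if the implication
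\[
\phi_n(\Phi(g)) \to \Phi(g) \foral g \in \G
\quad \Longrightarrow \quad
\phi_n(\Phi(c)) \to \Phi(c) \foral c \in \ca(\G)
\]
holds whenever $\Phi \colon \ca(\G) \to \B(H)$ is a faithful non-degenerate $*$-representation and $(\phi_n)_n$ is a sequence of ucp maps of $\B(H)$ into itself.
Allowing ccp maps gives the formally stronger notion of a \emph{ccp hyperrigid} set.
In both cases the maps are contractive and preserve adjoints.
Hence the elements at which convergence holds form a closed selfadjoint subspace.

\subsection{A sufficient condition}

The following Korovkin theorem is the main step.

\begin{proposition}\label{P:korovkin}
Let $A \subseteq \B(H)$ be a C*-algebra, and let $X, J \subseteq \B(H)$ be subsets with
\[
X^*X \subseteq A, \quad J \subseteq A \cap [XX^*] \qand X \subseteq [JX].
\]
If $\phi_n \colon \B(H) \to \B(H)$ are ccp maps with $\phi_n(g) \to g$ for all $g \in A \cup X$, then $\phi_n(c) \to c$ for all $c \in \ca(A \cup X)$.
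\end{proposition}

\begin{proof}
Put $\Delta_n(c) := \phi_n(c) - c$ and $E := \{c \in \B(H) \mid \Delta_n(c) \to 0\}$.
Then $E$ is a closed subspace containing $A \cup X \cup X^*$.
It is enough to show that $E$ is stable under left multiplication by these three sets, since it then contains every word in them.

If $b \in A \cup X^*$, then $b \in E$ and $bb^* \in A \subseteq E$.
Thus $\phi_n(b) \to b$ and $\phi_n(bb^*) - \phi_n(b)\phi_n(b)^* \to 0$, and \eqref{eq:schwarz} gives
\begin{equation}\label{eq:module}
\Delta_n(bc) - b\Delta_n(c) = \phi_n(bc) - b\phi_n(c) \to 0
\quad \foral b \in A \cup X^*, \ c \in \B(H).
\end{equation}
In particular $AE \subseteq E$ and $X^*E \subseteq E$.

Now fix $\xi \in X$ and $c \in E$.
For $\eta \in X$ we have $\eta^*\xi c \in AE \subseteq E$, so \eqref{eq:module} with $b = \eta^*$ gives
\begin{equation}\label{eq:orth}
\eta^* \Delta_n(\xi c) \to 0 \quad \foral \eta \in X.
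\end{equation}
Let $a \in J$.
Since $a \in [XX^*]$ and the sequence $(\Delta_n(\xi c))_n$ is bounded, \eqref{eq:orth} gives $a\Delta_n(\xi c) \to 0$.
Since $a \in A$, \eqref{eq:module} turns this into $a\xi c \in E$.
Therefore $JXE \subseteq E$, and $X \subseteq [JX]$ yields $XE \subseteq E$.
\end{proof}

\subsection{A necessary condition}

In the other direction we need only a constant sequence.
The resulting lemma is a familiar instance of the unique extension property, cf.\ \cite[Theorem 2.1]{Arv11}.

\begin{lemma}\label{L:isometry}
Let $\G \subseteq \ca(\G)$ be ucp hyperrigid and let $\Phi$ be a non-degenerate $*$-representation of $\ca(\G)$.
If an isometry $W$ commutes with $\Phi(\G)$, then $W^*\Phi(c)W = \Phi(c)$ for all $c \in \ca(\G)$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is faithful, by passing to $\Phi \oplus \Phi_0$ and $W \oplus I$ for a faithful non-degenerate $\Phi_0$.
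Now apply the definition to the ucp maps $\phi_n = W^*(\cdot)W$, which fix $\Phi(\G)$ pointwise.
\end{proof}

\section{Hyperrigidity and Katsura's ideal}\label{S:cor}

\subsection{Preliminaries on C*-correspondences}

We use the notation of \cite{DKP25}; see \cite{Kat04, Lan95} for background.
Thus $X$ is a right Hilbert module over a C*-algebra $A$, equipped with a $*$-homomorphism $\vphi_X \colon A \to \L(X)$, and \emph{non-degenerate} means $[\vphi_X(A)X] = X$.
The operators $\theta_{\xi,\eta} = \xi\sca{\eta, \cdot}$ densely span $\K(X)$, and we always have $[\K(X)X] = X = [XA]$.
Katsura's ideal is $J_X := (\ker\vphi_X)^\perp \cap \vphi_X^{-1}(\K(X))$.

A \emph{representation} $(H,\pi,t)$ of $X$ consists of a $*$-representation $\pi \colon A \to \B(H)$ and a linear map $t \colon X \to \B(H)$ with
\[
\pi(a)t(\xi) = t(\vphi_X(a)\xi) \qand t(\xi)^*t(\eta) = \pi(\sca{\xi,\eta}).
\]
It satisfies $t(\xi)\pi(a) = t(\xi a)$, and it induces a $*$-representation $\psi_t$ of $\K(X)$ by $\psi_t(\theta_{\xi,\eta}) = t(\xi)t(\eta)^*$.
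As $\psi_t(k)t(\xi) = t(k\xi)$ and $[\K(X)X] = X$, we have
\begin{equation}\label{eq:range}
[\psi_t(\K(X))H] = [t(X)H].
\end{equation}
The representation is \emph{(Cuntz-Pimsner) covariant} if $\pi = \psi_t \circ \vphi_X$ on $J_X$.
In this case
\begin{equation}\label{eq:incl}
[\pi(J_X)H] \subseteq [\psi_t(\K(X))H].
\end{equation}

The universal representation of $X$ generates the C*-algebra $\T_X$.
Inside it, the copies of $A$ and $X$ generate a closed algebra $\T_X^+$ and a closed selfadjoint subspace $\fS(A,X)$.
The universal covariant representation $(\pi_X,t_X)$ generates $\O_X$, and $\pi_X \times t_X \colon \T_X \to \O_X$ is the quotient map.

The map $\pi_X$ is injective \cite[Proposition 4.11]{Kat04}, and hence $t_X$ is isometric.
In proofs we may therefore regard $A$ and $X$ as closed subspaces of $\O_X$.
Then $\vphi_X(a)\xi$ is the product $a\xi$, and the defining relations give
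\begin{equation}\label{eq:relations}
X^*X \subseteq A \qand J_X \subseteq A \cap [XX^*].
\end{equation}

\subsection{The characterisation}

The following is \cite[Theorem 4.4]{DKP25}.
In each of its first three items, hyperrigidity may be read in the ucp or in the ccp sense.

\begin{theorem}\label{T:main}
For a non-degenerate C*-correspondence $X$ over $A$, these nine conditions are equivalent:
\begin{enumerate}
\item $\pi_X(A) \cup t_X(X)$ is hyperrigid in $\O_X$.
\item $(\pi_X \times t_X)(\fS(A,X))$ is hyperrigid in $\O_X$.
\item $(\pi_X \times t_X)(\T_X^+)$ is hyperrigid in $\O_X$.
\item $[\pi(J_X)H] = [\psi_t(\K(X))H]$ whenever $(H,\pi,t)$ is a covariant representation of $X$ and $\pi$ is non-degenerate.
\item $[t(\vphi_X(J_X)X)H] = [t(X)H]$ whenever $(H,\pi,t)$ is a representation of $X$ and $\pi$ is non-degenerate.
\item $[\vphi_X(J_X)X] \otimes_\sigma H = X \otimes_\sigma H$ whenever $(H,\sigma)$ is a non-degenerate representation of $A$.
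\item $[\vphi_X(J_X)\K(X)] = \K(X)$.
\item $[\vphi_X(J_X)X] = X$.
\item $\vphi_X(J_X)X = X$.
\end{enumerate}
\end{theorem}

We need one more lemma.
It isolates the reason why the twisted representation of \cite{Kim21} is covariant.

\begin{lemma}\label{L:twist}
Let $(H,\pi,t)$ be a covariant representation of $X$.
If $U \in \pi(A)'$ is an isometry with $U\pi(a) = \pi(a)$ for all $a \in J_X$, then $(H,\pi,Ut)$ is also a covariant representation.
\end{lemma}

\begin{proof}
It is a representation because $U \in \pi(A)'$ and $U^*U = I$.
Checking on the operators $\theta_{\xi,\eta}$ gives $\psi_{Ut} = U\psi_t(\cdot)U^*$.
Hence $\psi_{Ut}(\vphi_X(a)) = U\pi(a)U^* = \pi(a)$ for $a \in J_X$, as $J_X$ is selfadjoint.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:main}}]
We first establish the cycle [(viii) $\Rightarrow$ (i) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (viii)].
It produces ccp hyperrigidity and assumes only ucp hyperrigidity, so it covers both readings.

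\medskip

\noindent
[(viii) $\Rightarrow$ (i)].
By \eqref{eq:relations}, Proposition \ref{P:korovkin} applies with $J = J_X$ in every faithful $*$-representation of $\O_X$.

\medskip

\noindent
[(ii) $\Leftrightarrow$ (i) $\Rightarrow$ (iii)].
The sets in (ii) and (iii) contain $A \cup X$, and hyperrigidity passes to larger sets.
Also (ii) implies (i), because convergence on $A \cup X$ forces convergence on $[A \cup X \cup X^*]$, which contains the set in (ii).

\medskip

\noindent
[(iii) $\Rightarrow$ (iv)].
Let $(H,\pi,t)$ be as in (iv), let $P$ be the projection onto $[\pi(J_X)H]$, and put $Q := I - P$.
Since $J_X$ is an ideal, $P \in \pi(A)'$.
With $S$ the unilateral shift on $\ell^2$, consider the commuting isometries
\[
U := P \otimes I + Q \otimes S \qand W := I \otimes S
\]
on $H \otimes \ell^2$.
Lemma \ref{L:twist}, applied to $(\pi \otimes I, t \otimes I)$ and $U$, gives a $*$-representation $\Phi$ of $\O_X$ with
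\[
\Phi(a) = \pi(a) \otimes I \qand \Phi(\xi) = U(t(\xi) \otimes I).
\]
It is non-degenerate because $\pi$ is.
The isometry $W$ commutes with $\Phi(A)$ and $\Phi(X)$, and thus with the image of $\T_X^+$.
For $\xi \in X$, Lemma \ref{L:isometry} therefore gives
\[
W^*\Phi(\xi)\Phi(\xi)^*W = \Phi(\xi)\Phi(\xi)^*.
\]
Compress this identity by $Q \otimes I$, which commutes with $W$.
As $(Q \otimes I)\Phi(\xi) = y \otimes S$ for $y := Qt(\xi)$, the result is
\[
yy^* \otimes I = yy^* \otimes SS^*.
\]
Since $SS^* \neq I$, we get $y = 0$.
Hence $[t(X)H] \subseteq [\pi(J_X)H]$, and (iv) follows from \eqref{eq:range} and \eqref{eq:incl}.

\medskip

\noindent
[(iv) $\Rightarrow$ (viii)].
By the Hahn-Banach Theorem, it is enough to show that a bounded functional $f$ on $\O_X$ that vanishes on $J_X X$ also vanishes on $X$.
Write $f = \sca{\Phi(\cdot)h,h'}$ as in \eqref{eq:gns}, and let $(H,\pi,t)$ be the covariant representation obtained by restricting $\Phi$.
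From $[AX] = X = [XA]$ we get $[A\O_X] = \O_X$, so $\pi$ is non-degenerate.
For $\xi \in X$, item (iv) and \eqref{eq:range} place $t(\xi)h$ in $[\pi(J_X)H]$.
If $(u_\lambda)_\lambda$ is an approximate unit of $J_X$, then $\pi(u_\lambda)t(\xi)h \to t(\xi)h$, and so
\[
f(\xi) = \lim_\lambda f(u_\lambda \xi) = 0.
\]

\medskip

\noindent
[(viii) $\Rightarrow$ (vi) $\Rightarrow$ (v) $\Rightarrow$ (iv)].
The first implication is trivial.
For the second, take $\sigma = \pi$.
The isometry $X \otimes_\pi H \to H$ given by $\xi \otimes h \mapsto t(\xi)h$ carries the two spaces in (vi) onto the two spaces in (v).
For the third, (v) gives $[t(X)H] = [\pi(J_X)t(X)H] \subseteq [\pi(J_X)H]$, and we use \eqref{eq:range} and \eqref{eq:incl} again.

\medskip

\noindent
[(vii) $\Leftrightarrow$ (viii) $\Leftrightarrow$ (ix)].
These are routine, as in \cite{DKP25}.
Item (vii) gives (viii) because $[\K(X)X] = X$, and (viii) gives (vii) because $\vphi_X(a)\theta_{\xi,\eta} = \theta_{\vphi_X(a)\xi,\eta}$.
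The last equivalence is the Hewitt-Cohen Factorisation Theorem.
\end{proof}

\begin{remark}
Non-degeneracy of $X$ was used only in [(iv) $\Rightarrow$ (viii)], and it cannot be dropped.
Take $A = X = \bC$ with $\vphi_X = 0$.
Then $J_X = \{0\}$, so (viii) fails, and $\O_X = M_2$ with $A = \bC E_{11}$ and $X = \bC E_{21}$.
However $A \cup X$ is ucp hyperrigid, since $A$, $X$, $X^*$ and the unit span $M_2$.
\end{remark}

\begin{remark}
The same proof applies if hyperrigidity is defined by the unique extension property, as in \cite{KR20, KR21, Kim21}.
Suppose that a ccp map $\phi$ on $\O_X$ agrees on $A \cup X$ with a $*$-representation $\Phi$.
In the proof of Proposition \ref{P:korovkin}, take $\Delta := \phi - \Phi$ and $E := \ker\Delta$, so that \eqref{eq:module} becomes $\Delta(bc) = \Phi(b)\Delta(c)$.
Under (viii) the argument gives $\phi = \Phi$.
Conversely, the unique extension property applied to $W^*\Phi(\cdot)W$ gives the conclusion of Lemma \ref{L:isometry}.
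\end{remark}

\begin{thebibliography}{99}

\bibitem{Arv11}
W. Arveson,
\textit{The noncommutative Choquet boundary II: hyperrigidity},
Israel J. Math. \textbf{184} (2011), 349--385.

\bibitem{Bil24}
B. Bilich,
\textit{Maximality of correspondence representations},
arXiv:2407.04278.

\bibitem{BO08}
N.P. Brown and N. Ozawa,
\textit{C*-algebras and finite-dimensional approximations},
Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem{Cho74}
M.-D. Choi,
\textit{A Schwarz inequality for positive linear maps on C*-algebras},
Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem{DKP25}
J.A. Dessi, E.T.A. Kakariadis and I.A. Paraskevas,
\textit{On hyperrigidity and non-degenerate C*-correspondences},
arXiv:2503.16618.

\bibitem{DM05}
M.A. Dritschel and S.A. McCullough,
\textit{Boundary representations for families of representations of operator algebras and spaces},
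J. Operator Theory \textbf{53} (2005), 159--167.

\bibitem{HR70}
E. Hewitt and K.A. Ross,
\textit{Abstract harmonic analysis, Vol.\ II},
Springer, 1970.

\bibitem{KL12}
J. Kaad and M. Lesch,
\textit{A local global principle for regular operators in Hilbert C*-modules},
J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem{KK06}
E.G. Katsoulis and D.W. Kribs,
\textit{Tensor algebras of C*-correspondences and their C*-envelopes},
J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{KR20}
E.G. Katsoulis and C. Ramsey,
\textit{The hyperrigidity of tensor algebras of C*-correspondences},
J. Math. Anal. Appl. \textbf{483} (2020); arXiv:1905.10332.

\bibitem{KR21}
E.G. Katsoulis and C. Ramsey,
\textit{The non-selfadjoint approach to the Hao-Ng isomorphism},
Int. Math. Res. Not. IMRN (2021); arXiv:1807.11425.

\bibitem{Kat04}
T. Katsura,
\textit{On C*-algebras associated with C*-correspondences},
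J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kim21}
S.-J. Kim,
\textit{Hyperrigidity of C*-correspondences},
Integral Equations Operator Theory \textbf{93} (2021); arXiv:1905.10473.

\bibitem{Lan95}
E.C. Lance,
\textit{Hilbert C*-modules},
London Mathematical Society Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem{Pri76}
W.M. Priestley,
\textit{A noncommutative Korovkin theorem},
J. Approx. Theory \textbf{16} (1976), 251--260.

\bibitem{Rob77}
A.G. Robertson,
\textit{A Korovkin theorem for Schwarz maps on C*-algebras},
Math. Z. \textbf{156} (1977), 205--207.

\bibitem{Sal19}
G. Salomon,
\textit{Hyperrigid subsets of Cuntz-Krieger algebras and the property of rigidity at zero},
J. Operator Theory \textbf{81} (2019), 61--79.

\end{thebibliography}

\end{document}
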